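# Global Wigner Crystal Ground States of Bilayer Quantum Hall Systems with Tunneling

Claude

*Autonomous unpublished manuscript*

## Abstract

Narasimhan and Ho obtained five bilayer Wigner crystals by minimizing a Hartree energy over two-sublattice states. We allow every periodic arrangement of electrons and pseudo-spins, and prove that the two ends of their sequence are the unique ground states in open regions of the phase diagram.

(**I**) At every layer separation and filling factor, the one-component hexagonal crystal is the ground state above a threshold tunneling gap. We bracket this threshold between two explicit lattice sums.

(**V**) For all large separations and all small tunneling gaps, the canted staggered hexagonal crystal is the ground state. Tunneling locks the layers with an energy that does not decay with their separation.

We then drop the Hartree approximation. At large separation, weak tunneling and low filling, every ground state of the lowest-Landau-level Hamiltonian has the local order of crystal **V**, and we find its energy and pseudo-spin magnetization to leading order. The main external input is the recent construction of sharp Fourier minorants for the triangular lattice.

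## I. Introduction

Wide quantum wells [1] and pairs of semiconductor monolayers [2] show insulating phases that are interpreted as bilayer Wigner crystals. Their structure is set by three energies: the tunneling gap $\Delta$, the interlayer repulsion $e^2/D$, and the intralayer repulsion $e^2\sqrt n$. Here $D$ is the layer separation and $n$ the total density.

Narasimhan and Ho [3] treated the layer index as a pseudo-spin and found the sequence (**I**) one-component hexagonal, (**II**) centered rectangular, (**III**) centered square, (**IV**) centered rhombic, (**V**) staggered hexagonal. Zheng and Fertig [4] made a related Hartree–Fock study. The classical problem without tunneling was later solved to high accuracy among two-sublattice structures [5,6] and searched numerically over larger cells [7]. Correlated trial crystals were compared in Ref. [8]. Each of these works compares a limited family of states. The limitation matters: in zero field, quantum effects can favor twisted layers [9].

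For one layer the limitation has recently been removed. OpenAI [10] proved the universal optimality of the triangular lattice conjectured by Cohn and Kumar [11]. Muratov and Simon [12] announced uniqueness and rigidity for the Coulomb monolayer.

Here we obtain unrestricted results for the bilayer with tunneling. The harder case is large $D$, where the electrostatic preference for a stacking is exponentially small and tunneling takes over. An electron that needs energy $h$ to change layers gains $\Delta^2/4h$ by doing so virtually. The gain is largest when it sits above the center of a triangle of the other layer. Near a defect, however, $h$ can vanish, and the gain is then of order $\Delta$. We must show that no pattern of defects, strains or twists can exploit this.

Section II defines the model and Section III states the results. Section IV derives them from three geometric lemmas, which are proved in the Appendices. Section V contains concluding remarks.

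## II. Bilayer Wigner Crystals without a Lattice Ansatz

**The Hartree energy.** We set $e^2=1$. The unit of length is the spacing of the triangular lattice $\Lambda$ of density $\rho=n/2$. Then $\rho=2/\sqrt3$, the shortest reciprocal vectors have length $G=4\pi/\sqrt3$, and the magnetic length obeys $\ell^2=\sqrt3\,\nu/8\pi$ at filling factor $\nu$. The centers of the triangles of $\Lambda$ are called *holes*. They form two translates of $\Lambda$.

Electron $i$ occupies a coherent state at $x_i$, with pseudo-spin components $S_3=s_i\in[-1,1]$ and $S_1=m_i=\sqrt{1-s_i^2}$. Other choices of $S_1$ only lose tunneling energy. The configuration is periodic, with an arbitrary cell of area $A$ containing $N=nA$ electrons. The energy of Ref. [3] is

$$
E=\sum_{\rm pairs}\big[U_+(x_i-x_j)+s_is_jU_-(x_i-x_j)\big]-B-\frac\Delta2\sum_i m_i ,\tag1
$$

where $\sum_{\rm pairs}=\frac12\sum_{i\in{\rm cell}}\sum_{j\ne i}$ and $j$ runs over the whole plane. With $g_t(x)=e^{-t|x|^2}$,

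$$
U_\pm(r)=\frac12\int_0^\infty dq\,e^{-q^2\ell^2}(1\pm e^{-qD})J_0(qr)=\int g_t(r)\,d\mu_\pm(t),
$$

$$
d\mu_\pm=\frac{1\pm e^{-D^2t/(1-4\ell^2t)}}{2\sqrt{\pi t(1-4\ell^2t)}}\,dt,\qquad 0<t<\frac1{4\ell^2}.\tag2
$$

The second form follows from $e^{-qD}/q=\int_0^\infty(\pi\tau)^{-1/2}e^{-\tau q^2-D^2/4\tau}d\tau$ with $t=1/[4(\tau+\ell^2)]$. As in Ref. [13], the background $B$ is removed one Gaussian at a time, by subtracting $\pi nN/2t$ from each Gaussian in $U_+$. The case $\nu=0$ describes point charges.

The potential $V_D=U_+-U_-$ is also a positive mixture of Gaussians. The pair energy equals $V_D+(1+s_is_j)U_-$, and $1+s_is_j\ge0$.

**The two crystals.** Crystal **I** has $s_i=0$ on the triangular lattice $\Lambda_{\rm I}$ of density $n$.

Crystal **V** has $s_i=\cos\theta$ on $\Lambda$ and $s_i=-\cos\theta$ on $\Lambda+\mathbf c$, where $\mathbf c$ is a hole. For $\Delta\le\gamma$ it has $\sin\theta=\Delta/\gamma$ and $E_{\rm V}/N=\xi-\Delta^2/4\gamma$ [3]. Here $\xi$ is its energy per electron at $\Delta=0$, and

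$$
\frac\gamma2=\sum_{x\in\Lambda}U_-(x+\mathbf c)-\sum_{x\in\Lambda\setminus0}U_-(x)=\int\Big[1-\prod_{k\ge1}\frac{(1-e^{-kt/3})^3}{1-e^{-kt}}\Big]d\mu_-(t).\tag3
$$

The last equality is the product formula for the cubic theta function [14]. The bracket lies in $(0,1)$ and is $O(e^{-t/3})$. Hence $\gamma$ lies between positive absolute constants for $D\ge1$ and $\nu\le1$.

**The many-body Hamiltonian.** Take $N=2k^2$ electrons in two thin layers on the torus with periods $k\Lambda$ and integer flux $N/\nu$. The Hamiltonian $\mathcal H$ is the lowest-Landau-level projection of Eq. (1) with $\ell=0$, with $s_i$ replaced by $\sigma_i^z$ and $m_i$ by $\sigma_i^x$. Its pair potential is $1/r$ within a layer and $(r^2+D^2)^{-1/2}$ between layers.

## III. Phase Diagram

**Region I.** Let $\mathbf K$ be a corner of the Brillouin zone of $\Lambda_{\rm I}$, and put

$$
\Delta_K=-2\!\!\sum_{\mathbf R\in\Lambda_{\rm I}\setminus0}\!\!U_-(R)\cos\mathbf K\!\cdot\!\mathbf R,\qquad
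\Delta_+=-\!\!\sum_{\mathbf R\in\Lambda_{\rm I}\setminus0}\!\!\big[2U_-(R)+R\,U_-'(R)\big].
$$

> **Theorem 1.** For every $D>0$ and $\nu\ge0$ there is a threshold $\Delta_c$ with $\Delta_K\le\Delta_c\le\Delta_+$. For $\Delta>\Delta_c$, crystal **I** is the only minimizer of $E/N$ among periodic configurations, up to rigid motions. For $\Delta<\Delta_c$ it is not a minimizer.

At $\nu=0$, scaling of the lattice sums gives $\Delta_K/\Delta_+\to1-1/\sqrt3$ as $D\to0$, and $\Delta_K/\Delta_+\to\sqrt3-1$ as $D\to\infty$.

The latter limit can be evaluated with the Madelung sums $M_{\rm hex}=3.921034$ and $M_{\rm sq}=3.900265$ of Ref. [15]. It gives $\Delta_+=M_{\rm hex}\sqrt n/2$, so that

$$1.435\sqrt n\le\Delta_c\le1.961\sqrt n .$$

In the same limit, crystal **III** has $\gamma_{\rm III}=(\sqrt2-1)M_{\rm sq}\sqrt n$. At $s_i=0$ it lies above crystal **I** by $u=(M_{\rm hex}-M_{\rm sq})\sqrt n/4$ per electron. The two crystals therefore cross at $\Delta=\gamma_{\rm III}-2\sqrt{\gamma_{\rm III}u}=1.432\sqrt n$, which is below $\Delta_K$. At large $D$ and small $\nu$, the **I**–**III** crossing is thus not the true boundary of region **I**: a three-sublattice state lies below both crystals there.

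**Region V.**

> **Theorem 2.** There are absolute constants $D_0,\Delta_0>0$ with the following property. If $D\ge D_0$, $0\le\Delta\le\Delta_0$ and $0\le\nu\le1$, then every periodic configuration has $E/N\ge\xi-\Delta^2/4\gamma$. Equality holds only for crystal **V**, up to rigid motions and exchange of the layers.

The range of $\Delta$ does not shrink as $D$ grows. Equation (12) below also shows that sliding the layers by $\delta$ costs at least a constant times $(\Delta^2+e^{-GD})\delta^2$ per electron.

**Beyond the Hartree approximation.** In the next statement, $\xi$ and $\gamma$ take their $\nu=0$ values.

> **Theorem 3.** Fix $R,\varepsilon>0$. There is $\Delta_1>0$ with the following property. Let $D\ge D_0$ and $0<\Delta\le\Delta_1$, and let $\nu$ be small enough, depending on $D,\Delta,R,\varepsilon$. Then every ground state of $\mathcal H$ on a sufficiently large torus obeys
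> $$\Big|\frac{\langle\mathcal H\rangle}N-\xi+\frac{\Delta^2}{4\gamma}\Big|\le\varepsilon\Delta^2,\qquad\Big|\frac1N\sum_i\langle\sigma_i^x\rangle-\frac\Delta\gamma\Big|\le\varepsilon\Delta .$$
> Moreover, on average all but $\varepsilon N$ electrons have surroundings of radius $R$ that match, to accuracy $\varepsilon$, a rigid copy of $\Lambda\cup(\Lambda+\mathbf c)$ with one sublattice in each layer.

## IV. Unrestricted Minimization

We first treat crystal **I**, and then introduce measures of distortion and misfit. For crystal **V** we reduce the interaction to one of short range, estimate the energy of electrons with definite layers, and finally restore the tunneling. Throughout, $c$ and $C$ denote positive constants.

### A. The single-layer input and crystal I

We use the following result.

> **Gaussian minorants [10].** For every triangular lattice and every $t>0$, there is a real radial Schwartz function $f_t$ with $f_t\le g_t$ and $\hat f_t\ge0$. It equals $g_t$ at the nonzero lattice points, and $\hat f_t$ vanishes at the nonzero reciprocal lattice points.

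For a radial potential $\psi$ and a periodic set $Y$ with $|Y|$ points per cell, define the lattice energy, pressure and excess energy by

$$
e_\psi=\frac12\sum_{x\in\Lambda\setminus0}\psi(x),\qquad p_\psi=-\frac\rho4\sum_{x\in\Lambda}|x|\,\psi'(|x|),
$$
$$
X_\psi(Y)=\sum_{\text{pairs of }Y}\psi-e_\psi|Y|+p_\psi\big(A-|Y|/\rho\big).
$$

We use the subscript $t$ when $\psi=g_t$. For real weights $a_i$, Poisson summation gives

$$
\sum_{\rm pairs}a_ia_jF(x_i-x_j)=\frac1{2A}\sum_q\hat F(q)\Big|\sum_ia_ie^{iq\cdot x_i}\Big|^2-\frac{F(0)}2\sum_ia_i^2 .\tag4
$$

Hence a dilate of $\Lambda$ with density $\rho'$ has Gaussian energy at least $[\rho'\hat f_t(0)-f_t(0)]/2$ per point, with equality at $\rho'=\rho$. Matching values and derivatives there, and applying Eq. (4) to $Y$, we obtain

$$
\hat f_t(0)=\frac{2p_t}{\rho^2},\qquad f_t(0)=2\Big(\frac{p_t}\rho-e_t\Big)\ge0,\qquad X_t(Y)\ge\frac{p_t}A\Big(A-\frac{|Y|}\rho\Big)^2\ge0 .\tag5
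$$

*Proof of Theorem 1.* Use these formulas with $\Lambda_{\rm I}$ and $n$ in place of $\Lambda$ and $\rho$. Since $1+s_is_j\ge0$, Eq. (4) with $a_i=1$ and $a_i=s_i$ gives

$$
\sum_{\rm pairs}(1+s_is_j)g_t\ge\sum_{\rm pairs}(1+s_is_j)f_t\ge Ne_t-\frac{f_t(0)}2\sum_is_i^2 .
$$

The $V_D$ energy is at least its value on $\Lambda_{\rm I}$. Also $s_i^2\le2(1-m_i)$, and $2\int f_t(0)\,d\mu_-=\Delta_+$ by Eq. (5). Therefore

$$E-E_{\rm I}\ge\tfrac12(\Delta-\Delta_+)\sum_i(1-m_i).$$

Conversely, the texture $s_i=\epsilon\cos\mathbf K\cdot x_i$ on $\Lambda_{\rm I}$ has $(E-E_{\rm I})/N=(\Delta-\Delta_K)\epsilon^2/8+O(\epsilon^4)$.

The difference $E-E_{\rm I}$ increases strictly with $\Delta$ unless all $m_i=1$. This gives the threshold $\Delta_c$, and forces $s_i=0$ in any minimizer above it. In that case $E-E_{\rm I}=\int X_t\,d\mu_+$, and Lemma 3 below, rescaled to density $n$, gives uniqueness. ∎

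### B. Distortion and misfit

Let $Y$ be periodic, with coincident points allowed. For $y\in Y$, suppose that exactly six other points lie within distance $3/2$. Match them to the vertices of a regular unit hexagon centered at $y$, minimizing the sum of squared displacements. If this minimum is below $10^{-4}$, call $y$ *regular* and denote the minimum by $\omega(y)$. In all other cases put $\omega(y)=1$.

Let $v(Y)$ be the area per cell that is farther than 1 from $Y$. With $\langle x\rangle=1+|x|$, define

$$
\mathcal D_0(Y)=\sum_{y\in{\rm cell}}\omega(y)+\#\{\text{pairs closer than }\tfrac12\},\qquad\mathcal D(Y)=\mathcal D_0(Y)+v(Y),
$$
$$
\eta_Y(z)^2=\sum_{y\in Y}\omega(y)\langle y-z\rangle^{-3}+\mathbf 1\{{\rm dist}(z,Y)>2\}.
$$

We use the norms $|F|_k=\sup\langle x\rangle^k(|F|+|\nabla F|+|\nabla^2F|)$ and $\|F\|=|F|_{30}$.

> **Lemma 1.** For each $z$ there are a rigid copy $\Lambda_z$ of $\Lambda$ and a displacement $u$, with $|u(x)|\le C\eta\langle x-z\rangle^4$ and $\eta=\eta_Y(z)$, such that for every $F$
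> $$\sum_{y\in Y}F(y-z)=\sum_{x\in\Lambda_z}\big[F(x-z)+\nabla F(x-z)\cdot u(x)\big]+O(|F|_{20}\,\eta^2).$$
> For small $\eta$, the points $x+u(x)$ are exactly the points of $Y$ out to distance about $\eta^{-1/5}$ from $z$. If $z\in Y$, then $z\in\Lambda_z$ and $u(z)=0$.

Now divide the $N=2\rho A$ electrons into layers $Y_\pm$ according to signs $\sigma_i$. Put $\mathcal D=\mathcal D(Y_+)+\mathcal D(Y_-)$ and $\eta_i^2=\eta_{Y_+}(x_i)^2+\eta_{Y_-}(x_i)^2$. Appendix A shows that

$$\sum_i\eta_i^2\le C\mathcal D.\tag6$$

Apply Lemma 1 at $x_i$ to the *other* layer. Let $\delta_i<1$ be the distance from $x_i$ to the nearest hole of the resulting lattice. Let $w_\psi(i)$ be the sum of $\psi(x-x_i)$ over that lattice, and $w_\psi^*$ the value of this sum at a hole. The total misfit is $\mathcal M=\sum_i\delta_i^2$.

> **Lemma 2.** For radial $\psi$:
>
> (a) $X_\psi(Y)=p_\psi v(Y)+O(\|\psi\|\,\mathcal D_0(Y))$.
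>
> (b) $\displaystyle\sum_i\Big[\sum_{j:\,\sigma_j\ne\sigma_i}\psi(x_j-x_i)-w_\psi(i)\Big]=O\big(\|\psi\|(\mathcal D+\sqrt{\mathcal D\mathcal M})\big)$.

> **Lemma 3.** For every interval $[t_1,t_2]\subset(0,\infty)$ there is $C$ such that $\mathcal D(Y)\le C\int_{t_1}^{t_2}X_t(Y)\,dt$ for all periodic $Y$.

By Lemma 1, $\mathcal D(Y)=0$ only if $Y$ is a rigid copy of $\Lambda$.

### C. Crystal V

Assume $\nu\le1$ and $D\ge1$. All estimates below are uniform in $\nu$ and $D$.

**(a) Reduction to short range.** Split $U_-=U_1+U_2+U_3$ according to $t<1/T$, $1/T\le t\le T$ and $t>T$. Take two smooth radial cutoffs with values in $[0,1]$:

- $\chi(q)=1$ for $q\le2G/3$, and $\chi(q)=0$ for $q\ge3G/4$;
- $\zeta(r)=0$ for $r\le1/8$, and $\zeta(r)=1$ for $r\ge1/4$.

Let $F^{\rm lo}$ have Fourier transform $\chi\hat F$, and put $F^{\rm hi}=F-F^{\rm lo}$. Define

$$W=V_D^{\rm hi},\qquad\tilde U=U_1^{\rm hi}+U_2+\zeta U_3,\qquad\lambda=U_1^{\rm lo}(0).$$

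By Eq. (2), the quantities $\|U_1^{\rm hi}\|$, $\|\zeta U_3\|$ and $\lambda$ tend to zero as $T\to\infty$. Since $\hat V_D=(2\pi/q)e^{-q^2\ell^2-qD}$, we also have $\|W\|\le CD^{30}e^{-2GD/3}$.

Apply Eq. (4) to $V_D^{\rm lo}$ and $U_1^{\rm lo}$. The $q=0$ charge term cancels against the background. The remaining Fourier terms are nonnegative, and they vanish for crystal **V**. Thus

$$
E-E_{\rm V}\ge\tilde E-\tilde E_{\rm V}+J,\qquad J=\sum_{\rm pairs}(1+s_is_j)(1-\zeta)U_3\ge0,\tag7
$$
$$
\tilde E=\sum_{\rm pairs}\big[W+(1+s_is_j)\tilde U\big]+\frac12\sum_i(\lambda m_i^2-\Delta m_i).
$$

**(b) Electrons with definite layers.** Let $\mathcal I(\sigma)$ be the pair sum in $\tilde E$ at $s_i=\sigma_i=\pm1$, minus its value for the staggered hexagonal crystal. Since $N=2\rho A$,

$$
\mathcal I=\sum_\pm X_{W+2\tilde U}(Y_\pm)+\frac12\sum_i\Big[\sum_{j:\,\sigma_j\neq\sigma_i}W(x_j-x_i)-w_W^*\Big].
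$$

By Eq. (5) and Lemma 3 on $[1,2]$, the term $2U_2$ contributes at least $c\mathcal D$, with $c$ independent of $T\ge2$. By Lemma 2(a), the other intralayer terms are a small multiple of $\mathcal D$ when $T$ and $D$ are large.

For the interlayer term, expand $w_W$ in reciprocal lattice vectors. The first shell gives

$$\sum_{|\mathbf G|=G}\cos\mathbf G\cdot z=\big|1+e^{i\mathbf G_1\cdot z}+e^{i(\mathbf G_1+\mathbf G_2)\cdot z}\big|^2-3\ge-3+c\delta^2,$$

where $\mathbf G_1,\mathbf G_2$ are at $120^\circ$ and $\delta$ is the distance from $z$ to the holes. Higher shells are stationary at the holes by threefold symmetry, and their coefficients are $O(e^{-\sqrt3GD})$. Hence $w_W(i)-w_W^*\ge ce^{-GD}\delta_i^2$ for large $D$.

The error in Lemma 2(b) can be absorbed, because $\|W\|^2=o(e^{-GD})$. There are therefore absolute constants $T_0,D_0,c$ such that

$$\mathcal I\ge c\,(\mathcal D+e^{-GD}\mathcal M)\qquad(T\ge T_0,\ D\ge D_0).\tag8$$

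We also need the field on electron $i$,

$$H_i=\lambda-\sigma_i\sum_{j\ne i}\sigma_j\tilde U(x_i-x_j).$$

In crystal **V** it equals $H_*=\gamma/2$. Indeed, $U_1^{\rm lo}$ has the same sum over $\Lambda$ as over $\Lambda+\mathbf c$, so it contributes exactly $\lambda$ to Eq. (3). In general, write

$$H_i-H_*=P_i+Z_i,\qquad P_i=w_{\tilde U}(i)-w^*_{\tilde U}.$$

Baernstein [16] proved that $\sum_{x\in\Lambda}g_t(x-z)$ is least at the holes for every $t>0$. On a fixed interval of small $t$, the first shell dominates and gives quadratic growth in $\delta$. The term $\zeta U_3$ contributes only $O(\|\zeta U_3\|\delta_i^2)$. After increasing $T_0$, we therefore have

$$P_i\ge\kappa\delta_i^2\tag9$$

with an absolute constant $\kappa>0$. Lemmas 1 and 2 give

$$|Z_i|\le C_T(\eta_i+\eta_i^2),\qquad\Big|\sum_iZ_i\Big|\le C_T(\mathcal D+\sqrt{\mathcal D\mathcal M}).\tag{10}$$

**(c) Small canting.** Fix $T=T_0$. Suppose that $m_*=\Delta/\gamma$ and all the $m_i$ are at most a small constant $m_0$. Put $\sigma_i={\rm sign}\,s_i$ and $Q=\sum_i(m_i-m_*)^2$. The identity

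$$s_is_j=\sigma_i\sigma_j\big[1-\tfrac12(m_i^2+m_j^2)-\tfrac12(|s_i|-|s_j|)^2\big]$$

gives exactly

$$
\tilde E-\tilde E_{\rm V}=\mathcal I+\frac{H_*}2Q+\frac12\sum_im_i^2(P_i+Z_i)-\frac12\sum_{\rm pairs}\sigma_i\sigma_j(|s_i|-|s_j|)^2\tilde U.\tag{11}
$$

We estimate the terms as follows.

- We have $\big||s_i|-|s_j|\big|\le2m_0|m_i-m_j|$ and $\sum_j|\tilde U(x_i-x_j)|\le C(1+\eta_i^2)$. By Eq. (6), the last sum is $O(m_0^2(Q+\mathcal D))$.
- By Eqs. (6) and (10), $\sum_i(m_i^2-m_*^2)Z_i=O(m_0(Q+\mathcal D))$.
- By Eq. (10), $m_*^2\sum_iZ_i=O(m_*^2(\mathcal D+\sqrt{\mathcal D\mathcal M}))$.
- Since $\delta_i<1$, we have $\sum_im_i^2\delta_i^2\ge\frac12m_*^2\mathcal M-Q$. By Eq. (9), $H_*Q+\sum_im_i^2P_i\ge c(Q+m_*^2\mathcal M)$.

For a small enough absolute $m_0$, these estimates and Eq. (8) give

$$\tilde E-\tilde E_{\rm V}\ge c\big[\mathcal D+Q+(m_*^2+e^{-GD})\mathcal M\big].\tag{12}$$

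The right side vanishes only for crystal **V**.

**(d) Arbitrary pseudo-spins.** Suppose that $S=\{i:m_i>m_0\}$ is not empty. For each $i\in S$, replace $s_i$ by an independent random sign with mean $s_i$. Each sign has probability at least $p_0=(1-\sqrt{1-m_0^2})/2$.

The mean pair energy is unchanged, except for the interaction of an electron with its own periodic images. We make that term $o(1)$ by passing to a large supercell. The on-site energy rises by at most $\Delta/2$ per replaced spin. Equation (12) applies to every outcome, so

$$\tilde E-\tilde E_{\rm V}\ge c\,\mathbb E\,\mathcal D-\big(\Delta/2+o(1)\big)|S|.$$

Fix $i\in S$ and all the other signs. If $x_i$ is regular when placed in $Y_+$, choose one of its six neighbors. The number of points within $3/2$ of that neighbor depends on $\sigma_i$, so the neighbor cannot be regular for both values of $\sigma_i$. Thus, in every case, at least one value of $\sigma_i$ puts an irregular point of $Y_+$ within $3/2$ of $x_i$.

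It follows that $\mathbb E\,\eta_i^2\ge cp_0$, and Eq. (6) gives $\mathbb E\,\mathcal D\ge cp_0|S|$. For $\Delta\le\Delta_0$, with $\Delta_0$ a small absolute constant, we conclude that $\tilde E>\tilde E_{\rm V}$. Together with Eq. (7), this proves Theorem 2. ∎

### D. The many-body ground state

Self-image terms vanish per electron as the torus grows, and we omit them.

**Upper bound.** Take the Slater determinant of the coherent states of crystal **V** [17]. Their overlaps are bounded by $e^{-r^2/4\ell^2}$, up to periodic images. Expanding the inverse square root of the overlap matrix therefore gives orthonormal orbitals that differ from the coherent states by at most $e^{-c/\nu}e^{-|x-x_i|}$.

The exchange energy is nonpositive, since $\hat U_\pm\ge0$. The change in each orbital's density is neutral, localized and exponentially small. Such changes interact through absolutely summable dipolar terms. The remaining energy per electron is thus the Hartree energy up to $O(e^{-c/\nu})$ at fixed $D$. Hence, uniformly on large tori,

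$$\min\mathcal H/N\le\xi-\Delta^2/4\gamma+o(1)\qquad(\nu\to0).\tag{13}$$

**Lower bound.** We use the preceding formulas with $\ell=0$, and allow any wave function. Let $\sigma^i$ denote $\sigma$ with sign $i$ reversed. If $a_i(x,\sigma)>0$ and $a_i(x,\sigma)a_i(x,\sigma^i)=1$, the arithmetic–geometric mean inequality gives $\langle\sigma_i^x\rangle\le\langle a_i\rangle$. This is the standard local-energy bound. By Eq. (7),

$$\langle\mathcal H\rangle-N\xi\ge\Big\langle\mathcal I+J-\frac\Delta2\sum_ia_i\Big\rangle.\tag{14}$$

Fix a small $\beta>0$. Choose $T\ge T_0$ so that $\lambda\le\beta/2$. Next choose $r_0<1/8$ so that $U_3(r)\ge4H_*$ for $r\le r_0$. Finally, take $\eta_1$ small in terms of $\beta$, $T$ and $r_0$.

Call electron $i$ *paired* if another electron lies within $r_0$ of it, and let $j(i)$ be a nearest one. Put $a_i=8H_*/\Delta$ if $\sigma_i=\sigma_{j(i)}$, and the reciprocal otherwise. Each pair is used at most twice, so $J$ pays for all terms of the first kind. Each term of the second kind contributes $-\Delta^2/16H_*$ to Eq. (14).

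Call an unpaired electron *settled* if $\eta_i\le\eta_1$, and *misplaced* if it is settled in $\sigma^i$. By the neighbor argument in (d), it cannot be both. Put

$$h_i=2(1-\beta)(H_*+\kappa\delta_i^2-\beta),$$

with $\delta_i$ evaluated in whichever of $\sigma,\sigma^i$ makes $i$ settled. Take $a_i=\Delta/2h_i$ if $i$ is settled, $a_i=2h_i/\Delta$ if it is misplaced, and $a_i=1$ otherwise.

Let $F$ be the set of misplaced electrons. We first show that they are far apart. Let $i\neq j$ both lie in $F$. In $\sigma^j$, the layer containing $x_j$ is a lattice around $x_j$ up to $O(\eta_1)$. In $\sigma^i$, this layer has no point within $r_0$ of $x_j$, but retains at least five of the former neighbors of $x_j$. Choose two adjacent ones, $y$ and $y'$. Any hexagon fitted at $y$ is oriented by the segment $yy'$, and so requires a point within $O(\sqrt{\omega(y)}+\eta_1)$ of $x_j$. Hence $\omega(y)\ge cr_0^2$ in $\sigma^i$.

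Each $y$ serves at most $Cr_0^{-2}$ indices $j$, and $i$ is settled in $\sigma^i$. Therefore

$$\sum_{j\in F\setminus i}|\tilde U(x_i-x_j)|\le C_T\,r_0^{-4}\eta_1^2 .$$

Now reverse all the signs in $F$. The resulting configuration has $\mathcal I\ge0$ by Eq. (8). Using Eqs. (9) and (10), for small $\eta_1$ we obtain

$$
\mathcal I(\sigma)\ge2\sum_{i\in F}\Big[H_i(\sigma^i)-\lambda-\sum_{j\in F\setminus i}|\tilde U(x_i-x_j)|\Big]\ge\frac1{1-\beta}\sum_{i\in F}h_i .
$$

Thus $(1-\beta)\mathcal I$ pays for the misplaced electrons in Eq. (14), leaving $\beta\mathcal I\ge c\beta\mathcal D$. By Eq. (6), at most $C\mathcal D/\eta_1^2$ electrons are neither paired, settled nor misplaced. They contribute $-\Delta/2$ each, which half of the remaining term absorbs when $\Delta$ is small.

Each settled electron contributes

$$-\frac{\Delta^2}{4h_i}\ge-(1+C\beta)\frac{\Delta^2}{8H_*}+c\Delta^2\delta_i^2 .$$

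The net contribution of every other electron is at least $-\Delta^2/16H_*$, which obeys the same bound because $\delta_i<1$. With $H_*=\gamma/2$, we arrive at

$$
\langle\mathcal H\rangle\ge N\Big[\xi-(1+C\beta)\frac{\Delta^2}{4\gamma}\Big]+c\Delta^2\langle\mathcal M\rangle+c\beta\langle\mathcal D\rangle,\tag{15}
$$

where $c$ and $C$ are absolute.

Equations (13) and (15) give the energy estimate. They also give $\langle\mathcal M\rangle\le C\beta N$ and $\langle\mathcal D\rangle\le C\Delta^2N$. By Eq. (6), Lemma 1 and the alignment argument of Appendix B, these bounds imply the stated local order.

Finally, the variational principle bounds $\frac12\sum_i\langle\sigma_i^x\rangle$ between the difference quotients of $-\min\mathcal H$ taken at $\Delta(1\pm\sqrt\beta)$. This gives the magnetization with error $O(\sqrt\beta\,\Delta)$. Taking $\beta$ small proves Theorem 3. ∎

**Relation to other work.** The bound (5) is the linear-programming argument of Ref. [11]. The neighbor counting in Appendix C follows Theil [18]. Lemma 3 is a Gaussian counterpart of the Coulomb rigidity announced in Ref. [12], which we do not use. Three-sublattice order is familiar from triangular transverse-field Ising models on a fixed lattice [19].

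## V. Concluding Remarks

Narasimhan and Ho argued on physical grounds that mixed ferromagnetic and antiferromagnetic order, and the coupling of pseudo-spin to the lattice, should survive beyond their ansatz. Theorems 2 and 3 establish both features at large separation. The layer index alternates between neighbors, the transverse magnetization is $\Delta/\gamma$ to leading order, and tunneling selects the stacking.

The results have limits. They rest on the minorants of Ref. [10], a recent computer-assisted preprint with an accompanying Lean formalization. We have not evaluated $D_0$ or $\Delta_0$. Theorem 3 concerns local order and does not assert long-range order. We do not determine $\Delta_c$ exactly, or decide whether crystals **II**–**IV** are global minimizers.

## Appendix A: Equation (6) and Lemma 1

A regular point is at least $0.99$ from every other point of its layer. Let $\varrho(z)$ count the irregular points of a layer within $1/4$ of $z$. Then $\int\varrho^2\le C\mathcal D_0$. For any two layers, equal or not, Young's inequality gives

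$$\sum_{y,y'\ \rm irregular}\langle y-y'\rangle^{-3}\le C\int(\varrho^2+\varrho'^2).$$

In $\sum_i\eta_i^2$, the terms involving a regular point are bounded by $C\sum\omega$, by separation. The regular electrons farther than 2 from a layer number at most $Cv$, since unit discs around them lie in its void. This proves Eq. (6). It also proves $\sum_{z\in Y}\eta_Y(z)^2\le C\mathcal D_0(Y)$.

For Lemma 1, suppose first that $\eta$ is below a small absolute constant, and put $R=\eta^{-1/5}$. Since $\omega(y)\le\eta^2\langle y-z\rangle^3$, all points within $2R$ of $z$ are regular. Let $\Lambda_z$ be generated by the fitted hexagon of the point nearest to $z$.

The hexagons of neighboring points share a bond, so their orientations differ by $O(\sqrt\omega+\sqrt{\omega'})$. After $j$ steps along the lattice, the error in orientation is $O(\eta j^{5/2})$ and the error in position is $O(\eta j^{7/2})$. Thus every site $x$ within $R$ of $z$ has a point $x+u(x)\in Y$, with $|u(x)|\le C\eta\langle x-z\rangle^4\le C\eta^{1/5}$. Discs of radius $0.99$ around these points cover the disc of radius $R-1$, so it contains no other point of $Y$. Put $u=0$ beyond $R$.

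The Taylor remainder is $O(|F|_{20}\eta^2)$. Distant sites and distant regular points contribute $O(|F|_{20}R^{-18})$, which is smaller. Irregular points contribute $O(|F|_{20}\eta^2)$ by the definition of $\eta$.

For larger $\eta$, take $u=0$ and any $\Lambda_z$, containing $z$ if $z\in Y$. Both sums are then $O(|F|_{20}(1+\eta^2))$, which suffices. ∎

## Appendix B: Lemma 2

The task is to cancel the terms linear in $u$. Normalize $\|\psi\|=1$. A *bond* $b$ is a pair of regular points of $Y$ within distance $3/2$, and its elongation is $\epsilon_b=|b|-1$. Note that $\sum_b\epsilon_b^2\le C\mathcal D_0$.

**Area.** The Voronoi cell of a regular point has area $1/\rho+(2\sqrt3)^{-1}\sum\epsilon+O(\omega)$, where the sum is over the elongations to its six neighbors. Outside the void, any other cell has area at most $\pi$. Hence

$$A-|Y|/\rho=\frac1{\sqrt3}\sum_b\epsilon_b+v+O(\mathcal D_0).\tag{B1}$$

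Adding the two layers and using $N=2\rho A$ gives $\sum_b\epsilon_b=O(\mathcal D)$, where the sum covers both layers.

**The linear term.** Let $\mathbf c$ be a site of $\Lambda$ for part (a), or a hole for part (b). The functional

$$\Phi_{\mathbf c}(u)=\sum_x\nabla\psi(x-\mathbf c)\cdot u(x)$$

vanishes on infinitesimal rigid motions. Join $\mathbf c$ to $x$ by a strip of $O(\langle x-\mathbf c\rangle)$ triangles. Modulo one fixed rigid motion, $u(x)$ is a combination of the linearized elongations in this strip, with coefficients $O(\langle x-\mathbf c\rangle)$. Therefore

$$\Phi_{\mathbf c}(u)=\sum_b\Gamma(\mathbf c,b)\,\epsilon_b^{\rm lin},\qquad|\Gamma(\mathbf c,b)|\le C\langle b-\mathbf c\rangle^{-27},$$

where distances to a bond are measured from its midpoint. Averaging over the symmetries of $\Lambda$ makes $\Gamma$ invariant under them.

For a fixed lattice bond, extend $\Gamma$ to a smooth function of its first argument by placing a small radial bump at each $\mathbf c$. This function is even in both coordinates of the frame attached to the bond. It therefore defines $\Gamma(z,b)$ for any point $z$ and any segment $b$, with the same decay for its derivatives.

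Let $z\in Y$, with $\delta=0$, or let $z$ belong to the other layer $Y'$ and lie at distance $\delta$ from a hole of $\Lambda_z$. Within the range of Lemma 1 we have:

- $\epsilon_b=\epsilon_b^{\rm lin}+O(\eta^2\langle b-z\rangle^8)$;
- $|\epsilon_b|\le C\eta\langle b-z\rangle^{3/2}$;
- the position of $z$ in the frame of $b$ differs from its ideal value by $O(\delta+\eta\langle b-z\rangle^5)$.

The tails are $O(\eta^2)$, and so

$$\sum_{y\in Y}\psi(y-z)-\sum_{x\in\Lambda_z}\psi(x-z)=\sum_b\Gamma(z,b)\,\epsilon_b+O(\eta^2+\eta\delta).\tag{B2}$$

For $\eta$ not small this is immediate, because both sides are $O(1+\eta^2)$. We now sum over $z$, doing the sum at fixed $b$ first. Let $y$ be an endpoint of $b$.

**Part (a).** Lemma 1 at $y$ gives $\sum_{z\in Y}\Gamma(z,b)=k+O(\eta+\eta^2)$, where $k$ is the value in the perfect lattice. Evaluating $\Phi_0$ on the dilation $u(x)=x$, with three bonds per site, gives $3k=\sum_x|x|\psi'(|x|)$. Thus $k/2=-p_\psi/\sqrt3$. By Cauchy–Schwarz and Appendix A,

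$$\sum_{\rm pairs}\psi=e_\psi|Y|-\frac{p_\psi}{\sqrt3}\sum_b\epsilon_b+O(\mathcal D_0).$$

Together with Eq. (B1), this proves (a).

**Part (b).** Put $\tau_b=\eta_Y(y)+\eta_{Y'}(y)$. If this is small, choose adjacent points $z_1,z_2\in Y'$ within distance 3 of $y$, and add their misfits to $\tau_b$. Each point of $Y'$ is chosen a bounded number of times, so $\sum_b\tau_b^2\le C(\mathcal D+\mathcal M)$.

Suppose that $\tau_b$ is still small. Then $z_1$ and $z_2$ lie within $O(\tau_b)$ of holes of the lattice defined by $b$. These holes are about one unit apart. The smallest distances between holes are $1/\sqrt3$, $1$ and $2/\sqrt3$, so the two holes differ by a unit lattice vector. The local lattice of $Y'$ therefore *aligns* with one of the two translates of holes, to $O(\tau_b)$ in both position and orientation.

Inversion through the midpoint of $b$ exchanges the two translates, so they have the same sum $k'$ of $\Gamma$. Lemma 1 now gives

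$$\sum_{z\in Y'}\Gamma(z,b)=k'+O\big(\tau_b+\eta_{Y'}(y)^2\big).$$

This also holds when $\tau_b$ is not small, since the left side is $O(1+\eta_{Y'}(y)^2)$. Sum Eq. (B2) over $z$ and over both choices of layer. The result is $k'\sum_b\epsilon_b+O(\mathcal D+\sqrt{\mathcal D\mathcal M})$, and the first term is $O(\mathcal D)$. ∎

## Appendix C: Lemma 3

Fix a small $\alpha>0$. Choose a smooth radial $\psi_0$ with $\psi_0(1)=-1$ such that:

- $\psi_0$ equals a large constant for $r\le1-2\alpha$;
- $\psi_0\ge0$ for $r\le1-\alpha$;
- $\psi_0\ge-1+(r-1)^2$ for $|r-1|\le\alpha$;
- $\psi_0=0$ for $r\ge1+\alpha$.

Then $p_{\psi_0}=0$ and $X_{\psi_0}=\sum_{\rm pairs}\psi_0+3|Y|$.

Let $N_c$ count the pairs closer than $1-2\alpha$, and call their members *crowded*. By the counting in Appendix A, at most $CN_c$ attractive pairs have a crowded member. The large constant pays for them. *Link* two uncrowded points when their distance is within $\alpha$ of 1. Each point has at most six links, and

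$$X_{\psi_0}\ge N_c+\frac12\sum_y(6-\deg y)+\sum_{\rm links}(r-1)^2 .$$

Suppose that $y$ and its linked neighbors all have degree six. The neighbors form a hexagon up to $O(\alpha)$. No further point lies within $3/2$ of $y$, since it would crowd one of these seven points. The same is true at each neighbor, so consecutive neighbors are linked. The resulting wheel of twelve links is infinitesimally rigid. Hence $y$ is regular, with $\omega(y)\le C\sum_{\rm wheel}(r-1)^2$. It follows that $\mathcal D_0\le CX_{\psi_0}$.

Next, consider the functions $\psi=\int_{t_1}^{t_2}\phi(t)g_t\,dt$ with $\phi$ bounded. Their closure in the norm $\|\cdot\|$ contains all $t$-derivatives of $g_t$ at an interior point, and hence all radial polynomials times that Gaussian. By the Hermite expansion, these are dense among radial Schwartz functions. So for any $\epsilon>0$ we can fix $\phi$ with $\|\psi-\psi_0\|\le\epsilon$.

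Put $\bar X=\int_{t_1}^{t_2}X_t\,dt$. Since $X_t\ge0$, Lemma 2(a) gives

$$\mathcal D_0\le C\,\|\phi\|_\infty\bar X+C\epsilon\,(\mathcal D_0+v).$$

Since $p_t>0$, Lemma 2(a) also gives $v\le C(\bar X+\mathcal D_0)$, with $C$ independent of $\epsilon$. Taking $\epsilon$ small proves the lemma. ∎
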